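\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}

\title{Scattered subspaces over extensions of odd degree\\ and shortest minimal rank-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lia, Longobardi, Marino and Trombetti constructed scattered $\F_q$-subspaces of $\F_{q^m}^3$ of dimension $m+2$, and hence minimal $[m+2,3,m-2]_{q^m/q}$ codes, under arithmetic conditions on $q$ and $m$. We prove that such subspaces and codes exist for every $q$ and every $m\ge5$. We then go beyond $m+2$ for odd $m$. We obtain dimension $m+\frac12\log_q m-O(1)$ for all $q$. For $q\ge3$ we construct dimension $m+(t-1)/2$ for every divisor $t\le\sqrt m$ of $m$. The same construction shows that the Blokhuis--Lavrauw bound $\lfloor rm/2\rfloor$ for scattered subspaces of $\F_{q^m}^r$ is attained for every $q$, every $m\ge2$ and every $r\ge2m-1$.
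\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, $m\ge 2$, $Q=q^m$, $L=\F_Q$, and $\Tr=\Tr_{L/\F_q}$. An $\F_q$-subspace $U\le L^r$ is \emph{scattered} if it meets every one-dimensional $L$-subspace in $\F_q$-dimension at most one. Equivalently, there are no $u\neq0$ and $\lambda\in L\setminus\F_q$ with $u,\lambda u\in U$. Let $s_q(r,m)$ be the largest dimension of a scattered subspace of $L^r$.

If $U\le L^3$ spans $L^3$ and has dimension $n$, then a basis of $U$ gives the columns of a generator matrix of an $[n,3,d]_{q^m/q}$ rank-metric code. Here $n-d$ is the largest $\F_q$-dimension in which $U$ meets a two-dimensional $L$-subspace. Alfarano, Borello, Neri and Ravagnani proved that a three-dimensional minimal code has length at least $m+2$, and that a scattered $U$ with $n\ge m+2$ gives a minimal code \cite[Corollary 5.10, Theorem 6.3]{ABNR}.

\subsection*{Previous results}

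Blokhuis and Lavrauw \cite{BL} proved that
\[
 (r-1)m/2+1\le s_q(r,m)\le\lfloor rm/2\rfloor .
\]
For $r\ge2$ and $rm$ even the upper bound is attained \cite{BBL,BGMP,BL,CMPZ}. For $m=3$ and $r$ odd the two bounds coincide. Taking the direct sum with $\{(x,x^q):x\in L\}$ shows that
\begin{equation}\label{eq:sum}
 s_q(r+2,m)\ge s_q(r,m)+m .
\end{equation}

Now let $r$ and $m\ge5$ be odd. Bartoli, Csajb\'ok, Marino and Trombetti \cite{BCMT} proved $s_q(3,5)=7$ for infinitely many $q$ in characteristics $2$, $3$ and $5$. The main theorem of Lia, Longobardi, Marino and Trombetti \cite{LLMT} concerns
\[
 \{(x,x^\sigma+a,x^{\sigma^2}+b):x\in L,\ a,b\in\F_q\},
\]
where $\sigma$ generates $\mathrm{Gal}(L/\F_q)$. It states that this subspace is scattered if $\gcd(m,q(q-1))=1$ and $X^{\sigma^2+1}-X^{\sigma+1}-X^\sigma+X$ has no root in $L\setminus\F_q$. For $m=5$ this covers $q\equiv\pm2\pmod5$. For arbitrary $q$ and odd $m$, the shortest known three-dimensional minimal codes had length $m+3$ \cite{GRSZ}.

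To our knowledge, no scattered subspace of $L^3$ of dimension $m+3$ was known for odd $m$. Borello, Polverino and Zullo \cite[Remark 4.4]{BPZ} point out that the odd case is largely open, and that such subspaces would give rank-metric intersecting codes of extremal length. We also know of no earlier example attaining $\lfloor rm/2\rfloor$ with $rm$ odd and $m\ge7$. The recent existence theorems of Giannoni and Neri \cite[Theorems 1.1 and 1.2]{GN} and of Giannoni \cite[Theorem 1.1]{G}, when specialised to scattered subspaces, require $rm$ even or $m=3$.

\subsection*{New results}

The first theorem obtains the parameters of \cite{LLMT} with no condition on $q$ and $m$.

\begin{thm}\label{A}
For every $q$ and every $m\ge5$, the subspace $W=\{(x,x^q,x^{q^2}):x\in L\}$ lies in a scattered subspace of $L^3$ of dimension $m+2$. Hence a minimal $[m+2,3,m-2]_{q^m/q}$ code exists.
\end{thm}

The other two theorems give larger dimensions.

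\begin{thm}\label{B}
Let $m$ be odd, $k\ge1$ and $(q,k)\ne(2,1)$. If $t$ divides $m$ and $t(t-1)\le km$, then
\[
 s_q(2k+1,m)\ge km+\frac{t-1}2 .
\]
\end{thm}

\begin{thm}\label{C}
For every $q$, every integer $j\ge0$ and every $m\ge60q^{2j}$, we have $s_q(3,m)\ge m+2+j$.
\end{thm}

\begin{corollary}\leavevmode
\begin{enumerate}
\item[(i)] $s_q(r,m)=\lfloor rm/2\rfloor$ for every $q$, every $m\ge2$ and every $r\ge2m-1$.
\item[(ii)] $s_q(r,5)=\lfloor5r/2\rfloor$ for every $q$ and every $r\ge2$.
\item[(iii)] If $q\ge3$, $m$ is odd and $t\le\sqrt m$ divides $m$, then $s_q(3,m)\ge m+(t-1)/2$. In particular, $s_q(3,m)\ge m+(\sqrt m-1)/2$ when $m$ is an odd square.
\item[(iv)] Nondegenerate $[2m-3,3]_{q^m/q}$ rank-metric intersecting codes exist whenever $m\ge60q^2$. They also exist for all $q\ge3$ when $m$ is a product of two odd integers, both at least $7$.
\end{enumerate}
\end{corollary}

\begin{proof}
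In (i) and (ii) only odd $rm$ needs proof. For (i), apply Theorem~\ref{B} with $t=m$ and $k=(r-1)/2\ge m-1\ge2$. For (ii), use Theorem~\ref{A} and \eqref{eq:sum}. Part (iii) is Theorem~\ref{B} with $k=1$. By \cite{BPZ}, the codes in (iv) exist as soon as $s_q(3,m)\ge m+3$, so (iv) follows from Theorem~\ref{C} and (iii).
\end{proof}

Thus, for each $m$, the sharpness of the Blokhuis--Lavrauw bound is settled for all but finitely many $r$, uniformly in $q$. We do not settle it for odd $m\ge7$ and odd $r$ with $3\le r\le2m-3$. Theorem~\ref{B} is a direct construction, while Theorems~\ref{A} and~\ref{C} use counting. A \emph{$2$-space} below is a two-dimensional $\F_q$-subspace.

\section{Proof of Theorem \ref{B}}

In this section $m$ is odd, $K=\F_{q^t}\subseteq L$ and $b=m/t$. The hypothesis reads $t\le kb+1$. The automorphism $\tau:x\mapsto x^{q^2}$ generates $\mathrm{Gal}(L/\F_q)$.

We first build a subspace of dimension $km+t$ in which every violation of scatteredness has a tensor product form. We then remove all violations with only $(t+1)/2$ linear conditions, taken from a Desarguesian symplectic spread. For $k=1$, the first step uses the scattered binomial of Lunardon and Polverino \cite{LP}. Auxiliary fields also appear in \cite{BGMP,GN}, where the subspace is linear over the auxiliary field. We use the auxiliary field only to write down the linear conditions.

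Say that $y\in L^*$ \emph{normalises} $\lambda\in L\setminus\F_q$ if $y^{q+1}(\lambda^q-\lambda)\in\F_q^*$. Writing $\mu=\lambda^q-\lambda$, we then have $(\mu y^{q+1})^q=\mu y^{q+1}$, that is,
\begin{equation}\label{eq:norm}
 \mu^qy^\tau=\mu y .
\end{equation}

\begin{lemma}\label{lem:norm}
Each $\lambda\in L\setminus\F_q$ is normalised by some $y$, which is unique up to $\F_q^*$. If $\lambda\in K$, then $y\in K$.
\end{lemma}

\begin{proof}
For odd $d$ we have $(q^d-1)/(q-1)\equiv1\pmod{q+1}$. So $y\mapsto y^{q+1}$ permutes $\F_{q^d}^*/\F_q^*$. Apply this with $d=m$ and $d=t$.
\end{proof}

\begin{lemma}\label{lem:J}
There are a $\tau$-semilinear map $J:L^k\to L^k$ and a vector $a\in L^k$ such that $J$ fixes no nonzero vector and $a,Ja,J^2a,\dots$ span $L^k$ over $K$.
\end{lemma}

\begin{proof}
Identify $L^k$ with the algebra $R=L\otimes_{\F_q}\F_{q^k}$, on which $\tau$ acts through the first factor. Let $\gamma$ generate $\F_{q^k}^*$. Since $q^k>2$, we have $\gamma\ne1$. The algebra $R$ is a product of finite extensions of $\F_{q^k}$, so the norm $R^*\to\F_{q^k}^*$, $\delta\mapsto\prod_{i<m}\delta^{\tau^i}$, is onto. Choose $\delta$ of norm $\gamma$ and put $Jc=\delta c^\tau$. Then $J^m$ is multiplication by $\gamma$. Hence $J$ is bijective and fixes no nonzero vector.

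The map $J^t$ is $K$-linear. Suppose $P(J^t)=0$, where $P\in K[X]$ has degree less than $kb$. Write $P=\sum_{i<b}p_i(X^b)X^i$ with $\deg p_i<k$. Then $\sum_{i<b}p_i(\gamma)J^{ti}=0$. The summands are semilinear for the distinct automorphisms $\tau^{ti}$ of $L$, so each vanishes by Dedekind's lemma. Thus $p_i(\gamma)=0$. As $1,\gamma,\dots,\gamma^{k-1}$ is an $L$-basis of $R$, we get $P=0$. So the minimal polynomial of $J^t$ has degree $kb=\dim_KR$. Take for $a$ a cyclic vector of $J^t$.
\end{proof}

Define the $\F_q$-space
\[
 \cX=\{(x,c)\in K\oplus L^k:\ c=Jc+x^\tau a\}.
\]
Since $1-J$ is bijective, each $x\in K$ determines a unique $c$. So $\dim_{\F_q}\cX=t$.

\begin{lemma}\label{lem:tensor}
The multiplication map $K\otimes_{\F_q}\cX\to K\oplus L^k$ is injective.
\end{lemma}

\begin{proof}
Let $H$ be the $K$-span of $\cX$. We must show that $\dim_KH\ge t$. The linear map $P_0(x,c)=c$ and the $\tau$-semilinear map $P_1(x,c)=Jc+x^\tau a$ agree on $\cX$. Hence they map $H$ onto the same $K$-space $H'$.

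Suppose that $P_0$ is injective on $H$. Then $P_0^{-1}P_1:H\to H$ is $\tau$-semilinear and fixes $\cX$ pointwise. Apply this map to a shortest $K$-linear relation among the vectors of an $\F_q$-basis of $\cX$, scaled to have a coefficient $1$, and subtract. All coefficients must be fixed by $\tau$, so they lie in $\F_q$, which is impossible. Thus no relation exists and $\dim_KH=t$.

Otherwise $(1,0)\in H$, so $H=K\oplus H'$. Applying $P_1$ gives $a\in H'$ and $JH'\subseteq H'$. By Lemma~\ref{lem:J}, $H'=L^k$. So $\dim_KH=kb+1\ge t$.
\end{proof}

Put $e=(t+1)/2$ and $E=\F_{q^e}$.

\begin{lemma}\label{lem:fg}
There are $\F_q$-linear maps $f,g:K\to E$ such that
$f(y)g(\lambda y)-f(\lambda y)g(y)\ne0$
whenever $y$ normalises $\lambda\in K\setminus\F_q$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in K$ with $\Tr_{K/\F_q}(\varepsilon)=1$, and consider the alternating form
\[
 \omega(y,y')=\Tr_{K/\F_q}\bigl(\varepsilon(yy'^q-y^qy')\bigr)
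\]
on $K$. If $y$ normalises $\lambda$, then $\omega(y,\lambda y)=y^{q+1}(\lambda^q-\lambda)\neq0$.

The rank of $\omega$ is less than $2e$. By the normal form of an alternating form, there are linear forms $f_i,g_i:K\to\F_q$, some possibly zero, with
\[
 \omega(y,y')=\sum_{i=1}^e\bigl(f_i(y)g_i(y')-f_i(y')g_i(y)\bigr).
\]
Let $(\alpha_i)$ and $(\alpha_i^*)$ be trace-dual bases of $E$ over $\F_q$. Put $f=\sum\alpha_if_i$ and $g=\sum\alpha_i^*g_i$. Then $\omega(y,y')=\Tr_{E/\F_q}\bigl(f(y)g(y')-f(y')g(y)\bigr)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $t\le2e$, there is an injective $\F_q$-linear map $(\xi_1,\xi_2):K\to E^2$. By Lemma~\ref{lem:tensor}, there is an $\F_q$-linear map $\phi:K\oplus L^k\to E$ with
\begin{equation}\label{eq:phi}
 \phi(yx,yc)=\xi_1(x)f(y)+\xi_2(x)g(y)\qquad\text{for all }y\in K,\ (x,c)\in\cX .
\end{equation}
With the inverse Frobenius applied coordinatewise, define
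\[
 U=\bigl\{\bigl(z,\ w,\ (w+Jw+z^\tau a)^{1/q}\bigr):\ z\in K,\ w\in L^k,\ \phi(z,w)=0\bigr\}\le L^{2k+1}.
\]
Its dimension is at least $t+km-e=km+(t-1)/2$.

Suppose that $u\ne0$ and $\lambda u$ lie in $U$, where $\lambda\in L\setminus\F_q$. If $u$ comes from $(z,w)$, then $\lambda u$ comes from $(\lambda z,\lambda w)$. Comparing the $q$-th powers of the last $k$ coordinates gives
\[
 \lambda w+\lambda^{q^2}(Jw+z^\tau a)=\lambda^q(w+Jw+z^\tau a).
\]
With $\mu=\lambda^q-\lambda$, this says $\mu w=\mu^q(Jw+z^\tau a)$. Let $y$ normalise $\lambda$, and write $(z,w)=(yx,yc)$. By \eqref{eq:norm},
\[
 c=Jc+x^\tau a .
\]
If $z=0$, then $c=Jc$, so $u=0$. Hence $z\ne0$. Both $z$ and $\lambda z$ lie in $K$, so $\lambda\in K$, and then $y\in K$. Thus $(x,c)\in\cX$ and $x\ne0$. By \eqref{eq:phi}, the conditions $\phi(z,w)=\phi(\lambda z,\lambda w)=0$ become
\[
 \begin{pmatrix}f(y)&g(y)\\ f(\lambda y)&g(\lambda y)\end{pmatrix}
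 \begin{pmatrix}\xi_1(x)\\ \xi_2(x)\end{pmatrix}=0 .
\]
The matrix is invertible by Lemma~\ref{lem:fg}, and the vector is nonzero. This contradiction shows that $U$ is scattered.
\end{proof}

\section{Proof of Theorem \ref{A}}

The statement on codes follows from the first statement. Indeed, $W$ spans $L^3$ and meets every two-dimensional $L$-subspace in dimension at most $2$. So an extension of $W$ of dimension $m+2$ gives $d\ge m-2$. The Singleton bound $3m\le(m+2)(m-d+1)$ forces equality when $m\ge5$. Minimality is \cite[Theorem 6.3]{ABNR}.

We enlarge the family of \cite{LLMT}. For $L$-linear forms $A,C$ on $L^2$, put
\[
 U_{A,C}=\bigl\{\bigl(x,\ x^q+A(z)^{1/q},\ x^{q^2}+A(z)+C(z)\bigr):x\in L,\ z\in\F_q^2\bigr\}\supseteq W .
\]
As before, $\mu$ stands for $\lambda^q-\lambda$.

\begin{lemma}\label{lem:crit}
Suppose that the equation
\begin{equation}\label{eq:crit}
 \mu\,A(\lambda^{q^2}z-z')=\mu^q\,C(\lambda z-z')
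\end{equation}
has no solution with $\lambda\in L\setminus\F_q$ and $z,z'\in\F_q^2$ not both zero. Then $U_{A,C}$ is scattered of dimension $m+2$.
\end{lemma}

\begin{proof}
Taking $z=0$ shows that $A$ and $C$ have no common nonzero root in $\F_q^2$. So the dimension is $m+2$. Suppose that $u\neq 0$ and $\lambda u$ come from $(x,z)$ and $(\lambda x,z')$, with $\lambda\notin\F_q$. The second and third coordinates give
\[
 \mu^qx^{q^2}=A(\lambda^qz-z'),\qquad (\mu+\mu^q)x^{q^2}=A(\lambda z-z')+C(\lambda z-z').
\]
If $z=z'=0$, then $x=0$ and $u=0$. So $z,z'$ are not both zero. The two equations yield
\[
 \mu^q\bigl(x^{q^2}+A(z)\bigr)=A(\lambda^{q^2}z-z'),\qquad \mu\bigl(x^{q^2}+A(z)\bigr)=C(\lambda z-z'),
\]
and \eqref{eq:crit} follows, contrary to the hypothesis.
\end{proof}

\subsection{The case $m$ odd, $q\ge3$}

Call a $2$-space $T\le L$ \emph{special} if $T=\langle y,\lambda y\rangle_{\F_q}$, where $y$ normalises $\lambda$. For $v=(v_1,v_2)\in L^2$, put $D(v)=\det(v,v^q)=v_1v_2^q-v_1^qv_2$. Then $T$ is special exactly when $D(v)\in\F_q^*$ for one, and hence every, ordered basis $v$ of $T$. In that case $D(v)\in\F_q$ for all $v\in T\times T$.

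By Lemma~\ref{lem:norm}, the ratio $v_2/v_1$ gives a bijection from the ordered bases of special spaces, taken modulo $\F_q^*$, to $L\setminus\F_q$. So there are $(Q-q)/(q^3-q)$ special spaces. They pairwise meet in $0$. Indeed, a special space containing $y\ne0$ lies in $y\{\lambda:\lambda^q-\lambda\in\F_q\,y^{-q-1}\}$, which has dimension at most $2$.

For $v\in L^2\setminus\{0\}$, let $P(v)=\langle(v,v^\tau)\rangle_L\in\PG(3,Q)$. Then $P(v)=P(v')$ if and only if $v'\in\F_q^*v$. Put
\[
 \cK_T=\{P(v):0\ne v\in T\times T\},\qquad \cK=\bigcup_{T\text{ special}}\cK_T .
\]
If $y$ normalises $\lambda$, then by \eqref{eq:norm} equation \eqref{eq:crit} reads $A(v^\tau)=C(v)$, where $v=y(\lambda z-z')$. Here $P(v)\in\cK$. \emph{So it suffices to find a plane of $\PG(3,Q)$ disjoint from $\cK$.}

The sets $\cK_T$ are disjoint, and each has $(q+1)(q^2+1)$ points. Hence
\[
 N:=|\cK|=\frac{q^2+1}{q^2-q}(Q-q),\qquad Q+1\le N\le\tfrac53Q .
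\]
The $q+1$ lines $\ell_c=\langle(c,0),(0,c)\rangle_L$, for $\langle c\rangle\in\PG(1,q)$, are pairwise skew. Each contains $q+1$ points of every $\cK_T$, and hence $h=(Q-q)/(q^2-q)$ points of $\cK$.

\begin{lemma}\label{lem:col}
Three distinct collinear points of $\cK$ lie on a common $\ell_c$ or in a common $\cK_T$.
\end{lemma}

\begin{proof}
Let the points be $P(v),P(v'),P(v'')$. Suppose first that $v$ and $v'$ are proportional over $L$. If $D(v)\ne0$, the bijection above gives $v'\in\F_q^*v$, which is excluded. So $D(v)=0$, that is, $v$ is an $L$-multiple of some $c\in\F_q^2$. The line is then $\ell_c$.

Now suppose that $v,v'$ are independent over $L$. From $v''=\alpha v+\beta v'$ and $v''^\tau=\alpha v^\tau+\beta v'^\tau$ we get $\alpha,\beta\in\F_q^*$. After scaling, $v+v'+v''=0$. It suffices to show that, after relabelling if necessary, $v'=Bv$ for a matrix $B$ over $\F_q$.

If $D$ vanishes on all three vectors, write $v=\eta c$ and $v'=\eta'c'$ with $c,c'\in\F_q^2$ independent. Then $0=D(v+v')=(\eta\eta'^q-\eta^q\eta')\det(c,c')$. So $\eta'\in\F_q\eta$, and $B$ exists.

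Otherwise we may assume $D(v)\ne0$. Let $B$ be the matrix over $L$ with $Bv=v'$ and $Bv^q=v'^q$. Both $\det B=D(v')/D(v)$ and $\det(I+B)=D(v'')/D(v)$ lie in $\F_q$. So $B$ and its entrywise $q$-th power $B^{(q)}$ have the same characteristic polynomial. Both send $v^q$ to $v'^q$, so by the Cayley--Hamilton theorem they also agree on $v'^q$. These two vectors form a basis, and hence $B=B^{(q)}$.
\end{proof}

Write $(n)_i=n(n-1)\cdots(n-i+1)$, and let $\Gamma$ be the number of ordered triples of distinct collinear points of $\cK$. By the proof just given, a triple not on any $\ell_c$ comes from a line of the projective space $\PG(T\times T)\cong\PG(3,q)$ for some $T$. Therefore
\[
 \Gamma\le(q+1)(h)_3+N(q^3+q^2+q)(q-1)\le(q+1)(h)_3+Nq^4 .
\]
Consider the polynomial
\[
 F(n)=(n-1)(n-3)(n-4)=(n)_3-5(n)_2+12(n-1).
\]
For a plane $\pi$, put $n_\pi=|\pi\cap\cK|$. There are $Q^3+Q^2+Q+1$ planes, and double counting gives
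\[
 \sum_\pi n_\pi=N(Q^2+Q+1),\qquad \sum_\pi(n_\pi)_2=(N)_2(Q+1),\qquad \sum_\pi(n_\pi)_3=(N)_3+Q\Gamma .
\]
Since $N\ge Q+1$, we have $(N)_2(Q+1)\ge N^2Q$. Thus
\begin{equation}\label{eq:up}
 \sum_\pi F(n_\pi)\le N^3+Q(q+1)(h)_3+QNq^4-5N^2Q+12(N-Q)(Q^2+Q+1).
\end{equation}

Suppose that every plane meets $\cK$. Then $F(n_\pi)\ge0$ for all $\pi$. Moreover, the $(q+1)(Q+1)$ planes through the lines $\ell_c$ have $n_\pi\ge h\ge4$, and $F$ is increasing on $[4,\infty)$. So
\begin{equation}\label{eq:low}
 \sum_\pi F(n_\pi)\ge Q(q+1)F(h)\ge Q(q+1)\bigl((h)_3-5h^2\bigr).
\end{equation}
Compare \eqref{eq:up} with \eqref{eq:low}, divide by $Q^3$, and put $\rho=N/Q\le5/3$. This gives
\[
 0\le(\rho^3-5\rho^2+12\rho-12)+\frac{\rho q^4}{Q}+\frac{5(q+1)}{(q^2-q)^2}+12(\rho-1)\frac{Q+1}{Q^2}.
\]
The cubic is increasing, so it is at most its value $-34/27$ at $\rho=5/3$. For $q\ge3$ and $m\ge5$, the other three terms are at most $15/27$, $15/27$ and $1/27$. The sum is negative, a contradiction. So some plane misses $\cK$.

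\subsection{The remaining cases}

Call $\kappa\in L^*$ \emph{admissible} if $\kappa\ne\nu^{1-q}$ for every $\nu\in L^*$ with $\Tr(\nu)=0$. For such $\kappa$, the function
\[
 \Phi_\kappa(\lambda)=\frac{\mu\lambda^{q^2}-\kappa\mu^q\lambda}{\mu-\kappa\mu^q}\qquad(\lambda\in L\setminus\F_q)
\]
has a nonzero denominator. If $\lambda\in\F_{q^2}$, then $\Phi_\kappa(\lambda)=\lambda$. Otherwise, $\Phi_\kappa(\lambda)$ is the unique $\eta\in L\cup\{\infty\}$ with
\begin{equation}\label{eq:cr}
 \frac{(\lambda^q-\lambda)(\lambda^{q^2}-\eta)}{(\lambda^{q^2}-\lambda^q)(\lambda-\eta)}=\kappa .
\end{equation}

\begin{lemma}\label{lem:pig}
If $\Phi_\kappa$ is not injective for some admissible $\kappa$, then some $U_{A,C}$ is scattered of dimension $m+2$.
\end{lemma}

\begin{proof}
Up to sign, the left side of \eqref{eq:cr} is a cross-ratio. So $\Phi_\kappa$ commutes with $\PGL(2,q)$. It never takes the value $\infty$, and hence it maps $L\setminus\F_q$ into itself. Not being injective, it misses the $\PGL(2,q)$-orbit of some $\theta\in L\setminus\F_q$. Take $A(z)=z_1+\theta z_2$ and $C=\kappa A$. A solution of \eqref{eq:crit} would have $A(z)\ne0$ and $\Phi_\kappa(\lambda)=A(z')/A(z)$. This ratio lies in $\F_q$ or in the orbit of $\theta$, which is impossible. Apply Lemma~\ref{lem:crit}.
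\end{proof}

\paragraph{$m$ even.}
Fix $\eta\in\F_{q^2}\setminus\F_q$. The function $y\mapsto\Tr((\eta^q-\eta)y^{q+1})$ is a sum of $m$ nonzero monomials whose exponents $q^i+q^{(i+1)\bmod m}$ are distinct and less than $Q$. So it is nonzero at some $y\in L$. It vanishes on $\F_{q^2}$, so $y\notin\F_{q^2}$. Put $\lambda=\eta+1/y$. Then
\[
 \nu:=\mu y^{q+1}=(\eta^q-\eta)y^{q+1}+y-y^q
\]
has nonzero trace. As $\nu^{1-q}$ determines $\nu$ up to $\F_q^*$, the element $\kappa=\nu^{1-q}=\mu^{1-q}y^{1-q^2}$ is admissible. Equation \eqref{eq:cr} holds, so $\Phi_\kappa(\lambda)=\eta=\Phi_\kappa(\eta)$. Lemma~\ref{lem:pig} applies.

\paragraph{$q=2$ and $m\ge7$ odd.}
Here $\kappa$ is admissible exactly when $\Tr(1/\kappa)=1$. Direct substitution gives
\begin{equation}\label{eq:two}
 \Phi_\kappa(\lambda)+\Phi_\kappa(\lambda^2)=\frac{\mu^2\bigl(\mu^2(1+\kappa^2)+\kappa(1+\mu)^3\bigr)}{(1+\kappa\mu)(1+\kappa\mu^2)} .
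\end{equation}
Let $\chi(x)=(-1)^{\Tr(x)}$. Weil's bound for additive character sums of rational functions (see \cite{MM}) gives
\[
 \Bigl|\sum_{y\in L}\chi(y^3+y)\Bigr|\le2\sqrt Q,\qquad \Bigl|\sum_{y\in L^*}\chi(y^3+y+y^{-1})\Bigr|\le4\sqrt Q .
\]
Since $Q\ge128$, it follows that
\[
 \frac14\sum_{y\in L^*}\bigl(1-\chi(y^{-1})\bigr)\bigl(1+\chi(y^3+y)\bigr)\ge\frac{Q-1-6\sqrt Q}4>1 .
\]
So some $y\notin\F_2$ has $\Tr(1/y)=1$ and $\Tr(y^3+y)=0$. Then $\mu=1+1/y$ is nonzero and has trace $0$. Hence $\mu=\lambda^2+\lambda$ for some $\lambda\in L\setminus\F_2$.

Put $c=(1+\mu)^3/\mu^2=\mu^{-2}+\mu^{-1}+1+\mu$. Then $\Tr(c)=1$ and $\Tr(1/c)=\Tr(y^3+y)=0$. The second equality shows that $\kappa+1/\kappa=c$ has a solution in $L^*$. The first shows that, after replacing $\kappa$ by $1/\kappa$ if necessary, $\kappa$ is admissible. By \eqref{eq:two}, $\Phi_\kappa(\lambda)=\Phi_\kappa(\lambda^2)$. Lemma~\ref{lem:pig} applies.

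\paragraph{$q=2$ and $m=5$.}
This case is covered by the theorem of \cite{LLMT} quoted in the introduction, with $x^\sigma=x^2$. The relevant polynomial is $X(X+1)(X^3+X^2+1)$, which has no root in $\F_{32}\setminus\F_2$. This completes the proof of Theorem~\ref{A}.\qed

\section{Proof of Theorem \ref{C}}

Put $M=q^{2j}$ and $n=m+2+j$. Let $G:\F_q^n\to L^3$ be a uniformly random $\F_q$-linear map. After choosing a basis, we view the restriction of $G$ to a $2$-space as a $3\times2$ matrix over $L$. Call the $2$-space \emph{bad} if this matrix has rank at most $1$. If no $2$-space is bad, then $G$ is injective and its image is scattered.

There are $Q^4+Q^3-Q$ matrices of rank at most $1$. So the expected number $\Lambda$ of bad $2$-spaces satisfies
\[
 \Lambda=\frac{(q^n-1)(q^n-q)}{(q^2-1)(q^2-q)}\cdot\frac{Q^4+Q^3-Q}{Q^6}\le\frac83M\Bigl(1+\frac1Q\Bigr)\le3M .
\]
We use a Bonferroni-type sieve, truncated at the odd integer $s=12M-1$.

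Call a set $S$ of $2$-spaces \emph{direct} if their sum is direct. Let $I_i$ count the direct sets of $i$ bad $2$-spaces. Let $I_i'$ count those sets $S$ among them whose sum meets some bad $2$-space not in $S$ nontrivially. We claim that
\begin{equation}\label{eq:sieve}
 \mathbf 1[\text{no $2$-space is bad}]\ge\sum_{i=0}^s(-1)^iI_i-\sum_{i=0}^sI_i' .
\end{equation}
If no $2$-space is bad, both sides equal $1$. Otherwise fix a bad $T_0$. The map $S\mapsto S\,\triangle\,\{T_0\}$ injects the sets of even size $i\le s$ counted by $I_i-I_i'$ into the direct sets of bad $2$-spaces of odd size at most $s$. So the right side is at most $0$.

The restrictions of $G$ to the members of a direct set are independent. Hence, for $i\le s$,
\begin{equation}\label{eq:Ii}
 \mathbb E\,I_i=\frac{\Lambda^i}{i!}\prod_{l=0}^{i-1}\frac{(q^n-q^{2l})(q^n-q^{2l+1})}{(q^n-1)(q^n-q)},
\end{equation}
and the product lies in $[1-q^{2s-n},1]$.

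\begin{lemma}\label{lem:err}
For $i\le s$ we have $\mathbb E\,I_i'\le4q^{4s-m}\,\mathbb E\,I_i$.
\end{lemma}

\begin{proof}
Fix $H=T_1\oplus\dots\oplus T_i$, and condition on all $T_l$ being bad. The maps $G|_{T_l}$ are then independent and uniform among the matrices of rank at most $1$. The restriction of $G$ to a complement of $H$ is uniform and independent of them. We bound the probability that another bad $2$-space $T$ meets $H$ nontrivially.

(a) Let $0\ne u\in H$ have a nonzero component $u_l\in T_l$. Of the at least $Q^4$ choices for $G|_{T_l}$, at most $Q^3$ take a prescribed value at $u_l$. So $G(u)=0$ has probability at most $1/Q$. Hence $G|_H$ fails to be injective with probability at most $q^{2s}/Q$.

(b) At most $q^{2s+n}$ spaces $T$ meet $H$ in dimension $1$. Given an injective $G|_H$, each is bad with probability $Q^{-2}$.

(c) There are at most $q^{4s}$ spaces $T\le H$ other than the $T_l$. Fix one, and choose $l$ such that the projection $p:T\to T_l$ is nonzero. The projection $p'$ of $T$ to the sum of the other summands is also nonzero. Write $G|_T=X+Y$ with $X=Gp$ and $Y=Gp'$, and condition on $Y$. Given $G|_{T_l}\ne0$, the column space of $G|_{T_l}$ is a uniform point of $\PG(2,Q)$, and its kernel is a uniform point of $\PG(1,Q)$.

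Suppose that $G|_H$ is injective and $T$ is bad. Then $X$ and $Y$ are nonzero, and $X$ has the same column space as $G|_{T_l}$. This column space lies in that of $Y$ with probability at most $1/Q$. If it does not, then $\ker(X+Y)=\ker X\cap\ker Y$, which forces $\ker X=\ker Y$. In that case $p$ is bijective, since a nonzero vector of $\ker p$ would be killed by $G$. For bijective $p$, the equality $\ker X=\ker Y$ has probability at most $1/(Q+1)$. So $T$ is bad and $G|_H$ is injective with probability at most $2/Q$.

The total is at most $(q^{2s}+q^{2s+2+j}+2q^{4s})/Q\le4q^{4s-m}$.
\end{proof}

Take expectations in \eqref{eq:sieve}. By \eqref{eq:Ii}, Lemma~\ref{lem:err} and Taylor's theorem,
\[
 \Pr[\text{no $2$-space is bad}]\ge e^{-\Lambda}-\frac{\Lambda^{s+1}}{(s+1)!}-5q^{4s-m}e^{\Lambda}.
\]
Here $\Lambda^{s+1}/(s+1)!\le(e/4)^{12M}\le e^{-4M}$. Since $m\ge60M$, we also have $5q^{4s-m}\le2^{-12M}\le e^{-8M}$. The probability is therefore at least $e^{-3M}(1-e^{-M}-e^{-2M})>0$. This proves Theorem~\ref{C}.\qed

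\begin{thebibliography}{99}
\bibitem{ABNR} G.~N. Alfarano, M. Borello, A. Neri, A. Ravagnani, Linear cutting blocking sets and minimal codes in the rank metric, \emph{J. Combin. Theory Ser. A} 192 (2022), 105658.
\bibitem{BBL} S. Ball, A. Blokhuis, M. Lavrauw, Linear $(q+1)$-fold blocking sets in $\PG(2,q^4)$, \emph{Finite Fields Appl.} 6 (2000), 294--301.
\bibitem{BCMT} D. Bartoli, B. Csajb\'ok, G. Marino, R. Trombetti, Evasive subspaces, \emph{J. Combin. Des.} 29 (2021), 533--551.
\bibitem{BGMP} D. Bartoli, M. Giulietti, G. Marino, O. Polverino, Maximum scattered linear sets and complete caps in Galois spaces, \emph{Combinatorica} 38 (2018), 255--278.
\bibitem{BL} A. Blokhuis, M. Lavrauw, Scattered spaces with respect to a spread in $\PG(n,q)$, \emph{Geom. Dedicata} 81 (2000), 231--243.
\bibitem{BPZ} M. Borello, O. Polverino, F. Zullo, On the existence of linear rank-metric intersecting codes, arXiv:2604.02004.
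\bibitem{CMPZ} B. Csajb\'ok, G. Marino, O. Polverino, F. Zullo, Maximum scattered linear sets and MRD-codes, \emph{J. Algebraic Combin.} 46 (2017), 517--531.
\bibitem{G} A. Giannoni, Evasive subspaces, minimal rank-metric codes and subspace designs via auxiliary fields, arXiv:2611.08627.
\bibitem{GN} A. Giannoni, A. Neri, A probabilistic construction of maximum $h$-scattered subspaces, arXiv:2610.32737.
\bibitem{GRSZ} A. Gruica, A. Ravagnani, J. Sheekey, F. Zullo, Generalised evasive subspaces, arXiv:2207.01027.
\bibitem{LLMT} S. Lia, G. Longobardi, G. Marino, R. Trombetti, Short rank-metric codes and scattered subspaces, arXiv:2306.01315.
\bibitem{LP} G. Lunardon, O. Polverino, Blocking sets and derivable partial spreads, \emph{J. Algebraic Combin.} 14 (2001), 49--56.
\bibitem{MM} C.~J. Moreno, O. Moreno, Exponential sums and Goppa codes: I, \emph{Proc. Amer. Math. Soc.} 111 (1991), 523--531.
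\end{thebibliography}

\end{document}
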